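\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools, paralist}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\py}{py}
\DeclareMathOperator{\qp}{qp}
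\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Span}{Span}
\begin{document}

\title[Sums of Squares and Degree]{Sums of Squares and the Degree\\ of a Real
  Projective Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We bound the Pythagoras number of a non-degenerate irreducible totally-real
  projective variety $X$ by $\dim(X)+\deg(X)-\codim(X)$.  Every exception has
  codimension at most six, satisfies $\deg(X)-\codim(X)\in\{2,3\}$, and needs
  just one more square.  Projections of rational normal scrolls attain the
  bound for every codimension and degree at which it is nontrivial.  They also
  show that the Pythagoras number can grow quadratically in the lower bound
  given by quadratic persistence.
\end{abstract}

\maketitle

\addtocounter{section}{1}

\noindent
Let $X\subseteq\PP^n$ be a real subvariety with homogeneous coordinate ring
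$R$.  Its \define{Pythagoras number} $\py(X)$ is the least number of squares
that suffices to represent each sum of squares of linear forms in $R$.
Hilbert's theorem on ternary quartics~\cite{Hil} gives the value $3$ for the
Veronese surface.  Blekherman, Sinn, Smith, and
Velasco~\cite[Theorem~1.1]{BSSV} bound $\py(X)$ from above in three ways:
through $\dim R_2$, through the linear steps in the free resolution of $R$, and
through the $2$-regular varieties containing $X$.  For irreducible
totally-real $X$, their Theorems~1.4 and~1.5 give $\py(X)=\dim(X)+1$ when
$\deg(X)=\codim(X)+1$, and $\py(X)=\dim(X)+2$ when $\deg(X)=\codim(X)+2$ and
$R$ is Cohen--Macaulay.

Our first theorem continues these upper bounds to all degrees, with no
hypothesis on the coordinate ring or on the singularities.  We call the
nonnegative integer $\Delta(X)\coloneqq\deg(X)-\codim(X)-1$ the \define{excess}
of $X$.

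\begin{theorem}
  \label{t:1}
  Let $X\subseteq\PP^n$ be a non-degenerate irreducible totally-real
  subvariety.  If $\codim(X)\geqslant7$ or $\Delta(X)\notin\{1,2\}$, then
  \[
    \py(X)\leqslant\dim(X)+\deg(X)-\codim(X)=\dim(X)+1+\Delta(X)\,.
  \]
  In the remaining cases, we have $\py(X)\leqslant\dim(X)+2+\Delta(X)$.
\end{theorem}

\noindent
The extra square is needed for both exceptional values of the excess; see
Example~\ref{e:severi}.  Pythagoras numbers do not increase on passing to a
subvariety, so Theorem~\ref{t:1} also lets any irreducible totally-real variety
play the role of a variety of minimal degree in the third bound
of~\cite{BSSV}.  Our second theorem shows that the main inequality is optimal.

\begin{theorem}
  \label{t:2}
  Let $m$, $c$, and $\Delta$ be positive integers with
  $c\geqslant\sum_{j=1}^{\Delta}\lceil j/(m+1)\rceil$.  There is a
  non-degenerate irreducible totally-real variety $X$ of dimension $m$,
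  codimension $c$, and excess $\Delta$ such that $\py(X)=m+1+\Delta$.
\end{theorem}

\noindent
For $m\geqslant\Delta-1$, the hypothesis is just $c\geqslant\Delta$.  This is
exactly the range in which Theorem~\ref{t:1} is at least as strong as the
trivial bound $\py(X)\leqslant n+1$.  Consequently, among the varieties of
codimension $c\geqslant7$ and degree $d$, the maximum of $\py(X)-\dim(X)$ is
$\min\{d-c,\,c+1\}$.  If the dimension is also prescribed and the hypothesis of
Theorem~\ref{t:2} fails, we determine the maximum only up to an additive error
of $\dim(X)$; see Remark~\ref{r:range}.

Theorem~1.3 in~\cite{BSSV} gives the lower bound $\py(X)\geqslant n+1-\qp(X)$.
Here the quadratic persistence $\qp(X)$ is the least number of points of $X$
from which one must project to obtain a variety lying on no quadric.  Our third
theorem shows that no linear function of this lower bound is an upper bound.

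\begin{theorem}
  \label{t:3}
  For every positive integer $\Delta$, there is a smooth non-degenerate
  totally-real rational curve $X\subset\PP^n$ with $\py(X)=2+\Delta$ and
  $n+1-\qp(X)<2+2\sqrt{\Delta}$.
\end{theorem}

\subsection*{Relation to Earlier Bounds}

The case $\Delta(X)=0$ of Theorem~\ref{t:1} is due to~\cite{BPSV}.  The case
$\Delta(X)=1$ is due to~\cite{CPSV} when $R$ is Cohen--Macaulay, and to Han,
Jung, and Park~\cite[Theorem~1.1]{HJP} in general when $\codim(X)\geqslant3$.
For Cohen--Macaulay rings of any excess, the bound follows by combining
Theorem~1.1 in~\cite{BSSV} with the results of~\cite{GL} on syzygies of points.
The difficulty lies in the other varieties, whose ideals need not be generated
by quadrics, and this is also where we find the extremal examples.  Recent
exact values, such as those for ternary forms in~\cite{ZCWZN}, concern
particular embeddings.  The authors of~\cite{HJP} remark that
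$\py(X)=n+1-\qp(X)$ in all the cases known to them.

\subsection*{Sources of the Method}

The main step is to find a \emph{real} rational function of small degree on
$X$, which places $X$ in a real scroll.  In dimension at least three, we use
the minimal model program for adjoint divisors.  Mella~\cite{Mel} and
Andreatta~\cite{And} applied it to complex varieties of small degree, and
Lemma~\ref{l:base} is close in spirit to~\cite{AT}.  Lemma~\ref{l:dP} adapts
the Zak--L'vovsky bound on extensions~\cite{Lvo}; for terminal singularities,
it follows from~\cite{KP}.  Our lower bounds come from forms with a unique
positive-semidefinite Gram matrix, as in~\cite{Sch} and~\cite{BSSV}, but the
faces that contain them are not defined by real zeros.

\subsection*{Organization}

Section~\ref{s:fun} proves Theorem~\ref{t:1} for curves and for irregular
varieties.  Section~\ref{s:reg} treats regular varieties that have sectional
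genus at most one or are scrolls over surfaces.  Section~\ref{s:adj} completes
the proof.  Theorems~\ref{t:2} and~\ref{t:3} are proved in Section~\ref{s:low}.

\subsection*{Conventions}

Totally real means that the real points are Zariski dense.  We regard spaces of
sections of line bundles as subspaces of the function field $\RR(X)$.  For a
finite-dimensional subspace $V\subset\RR(X)$, we write $V^2$ for the span of
all products of two elements of $V$.  We write $\py(V)$ for the Pythagoras
number of the variety parametrized by $V$, so $\py(X)=\py(R_1)$.  Property
$N_{2,p}$ means that the homogeneous ideal is generated by quadrics and that
its first $p-1$ syzygy matrices are linear.  We use~\cite{KM} for singularities
and Kawamata--Viehweg vanishing, and~\cite[Chapter~8]{Dol} for del Pezzo
surfaces.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper bounds from rational functions}
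\label{s:fun}

\noindent
We first put the known bounds in a form that behaves well under projection.  We
then fix notation and settle the cases in which the required function comes
from a curve.

\subsection*{Bounds for subspaces}

For a non-constant $z\in\RR(X)$, set $\rho_z(V)\coloneqq\dim(V+zV)-\dim V$.
This is also the codimension of $V\cap z^{-1}V$ in $V$.

\begin{lemma}
  \label{l:basic}
  For finite-dimensional subspaces $U\subseteq V\subset\RR(X)$, we have:
  \begin{compactenum}[\upshape i.]
  \item $\py(V)\leqslant\py(U)+\dim V/U$;
  \item $\binom{\py(V)+1}{2}\leqslant\dim V^2$, with strict inequality if
    $\Sym^2V\to V^2$ is not injective;
  \item $\py(U)\leqslant1+\rho_z(V)+\dim V/U$ for every non-constant
    $z\in\RR(X)$.
  \end{compactenum}
\end{lemma}

\begin{proof}
  An orthogonal change of the summands in a sum of squares puts all but at most
  $\dim V/U$ of them in $U$, which proves part~\emph{i}.  Part~\emph{ii} is
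  from~\cite{CLR} and~\cite[Theorem~2.1]{BSSV}.  For part~\emph{iii}, we may
  assume that $U=V$, because $\rho_z(U)\leqslant\rho_z(V)+\dim V/U$.  Let
  $v_1,\dotsc,v_k$ be a basis of $V\cap z^{-1}V$.  The claim is trivial if
  $k\leqslant1$.  Otherwise, the $2\times k$ matrix with rows $(v_i)$ and
  $(zv_i)$ is $1$-generic.  Its minors define a real rational normal scroll of
  dimension $\rho_z(V)$ that contains the variety parametrized by $V$.  By
  \cite[Theorem~1.1(iii)]{BSSV}, the Pythagoras number exceeds this dimension
  by at most one.
\end{proof}

\subsection*{Varieties of small degree}

Until the end of Section~\ref{s:adj}, let $X$ be as in Theorem~\ref{t:1}, with
dimension $m$, codimension $c$, degree $d$, and excess $\Delta$.  Since
$\py(X)\leqslant m+1+c$, we assume that $\Delta<c$, that is, $d\leqslant2c$.
Let $Y\to X$ be a real resolution and let $H$ be the pullback of the hyperplane
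class.  Set
\[
  V\coloneqq R_1\subseteq W\coloneqq H^0(Y,H)\,,\qquad e\coloneqq\dim W/V\,.
\]
Thus $\Delta-e=d+m-\dim W$.  By Lemma~\ref{l:basic}, the inequality
$\py(X)\leqslant m+1+\Delta$ holds whenever some non-constant $z\in\RR(X)$
satisfies
\begin{equation}
  \label{eq:goal}
  \rho_z(W)\leqslant m+\Delta-e\,.
\end{equation}

General members of $|H|$ cut out a smooth irreducible curve $C$, whose genus we
denote by $g$.  When $m\geqslant2$, they also cut out a smooth surface
$S\supset C$.  We have $h^0(C,H)\geqslant c+2+e$ and $d\leqslant2c$, so
Clifford's Theorem gives $H^1(C,H)=0$.  The Riemann--Roch Theorem then gives
$g\leqslant\Delta-e$, whence
\begin{equation}
  \label{eq:b}
  b\coloneqq d-2g+2\geqslant4+2e\,.
\end{equation}
For $m\geqslant2$, we have $b=-K_S\cdot H$, so $S$ is birationally ruled over
$\CC$.

\subsection*{Functions from a curve}

The estimate on ruled surfaces in the next proof is of the kind used by
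Hartshorne in~\cite{Har}.

\begin{proposition}
  \label{p:irr}
  If $m=1$ or $H^1(Y,\cO_Y)\neq0$, then $\py(X)\leqslant m+1+\Delta$.
\end{proposition}

\begin{proof}
  If $m=1$, choose a real point $p$ and a non-constant
  $z\in H^0\bigl(Y,(g+1)p\bigr)$.  Then $\rho_z(W)\leqslant g+1$, which
  implies~\eqref{eq:goal}.

  Assume that $m\geqslant2$.  Kawamata--Viehweg vanishing gives
  $h^2(\cO_Y)\leqslant h^2(\cO_S)=0$, so the Albanese map yields a real
  fibration $\varphi\colon Y\to B$ over a smooth curve of genus
  $\gamma\geqslant1$.  Its restriction to $S$ is the ruling.  Let $\delta$ be
  the degree of $C\to B$.  Over $\CC$, contract $S$ to a $\PP^1$-bundle over
  $B$, and let $\mu_i$ be the multiplicities of $H$ at the centres of the
  blow-ups.  Since $H$ is nef, we have $0\leqslant\mu_i\leqslant\delta$.  The
  product $H\cdot(H+\delta K_{S/B})$ vanishes on a $\PP^1$-bundle, so on $S$ it
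  equals $\sum\mu_i(\delta-\mu_i)\geqslant0$.  Hence, the number
  $\beta\coloneqq g-1-\delta(\gamma-1)$ satisfies
  \[
    2\beta=H\cdot(H+K_{S/B})\geqslant(1-1/\delta)\,d\,.
  \]
  It follows that $4\leqslant b\leqslant d-2\beta\leqslant d/\delta$, and so
  $\beta\geqslant2(\delta-1)$.

  The bundle $\cF\coloneqq\varphi_*\cO_C(H)$ has rank $\delta$ and degree
  $d-\beta$.  Since $H^1(\cF)=0$ and $\gamma\geqslant1$, all its quotients have
  nonnegative degree.  Let $\cE\subseteq\varphi_*\cO_Y(H)$ be the subsheaf
  generated by $W$.  It has rank at least $m$, so the $m-1$ general sections
  defining $C$ span a trivial subbundle.  The quotient $\cE/\cO_B^{m-1}$
  injects into $\cF$, because a general finite linear section of an
  irreducible variety spans the linear space that cuts it out.  Therefore,
  \[
    \deg\cE+2\rk\cE\leqslant(d-\beta)+2(\delta+m-1)\leqslant d+2m\,.
  \]

  Choose a real point $p\in B$ and set $A\coloneqq(\gamma+1)p$.  Let $\cE^+$ be
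  the part of the Harder--Narasimhan filtration of $\cE$ with slopes greater
  than $2\gamma-2$.  As $H^1(\cE^+)=0$, we have
  \[
    h^0\bigl(\cE^+(-A)\bigr)\geqslant\deg\cE^+-2\gamma\rk\cE^+
    =2h^0(\cE^+)-\deg\cE^+-2\rk\cE^+\,.
  \]
  The slopes of $\cE^-\coloneqq\cE/\cE^+$ lie in $[0,2\gamma-2]$, so Clifford's
  Theorem for semistable bundles~\cite[Theorem~2.1]{BGN} gives
  $2h^0(\cE^-)\leqslant\deg\cE^-+2\rk\cE^-$.  Together, these inequalities yield
  \[
    h^0\bigl(\cE(-A)\bigr)\geqslant2\dim W-d-2m=\dim W-(m+\Delta-e)\,.
  \]
  Any non-constant $z\in H^0(B,A)$ multiplies $H^0\bigl(\cE(-A)\bigr)$ into
  $W$, so it satisfies~\eqref{eq:goal}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regular varieties}
\label{s:reg}

\noindent
In this section and the next, we assume that $m\geqslant2$ and
$H^1(Y,\cO_Y)=0$.  By Kawamata--Viehweg vanishing, the general linear sections
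of dimension at least two are also regular.  Hence, $S$ is rational over $\CC$,
the space $W$ restricts onto $H^0(C,H)$, and
\[
  \Delta=g+e\,.
\]

\subsection*{Reductions}

Green's Theorem~\cite[Theorem~4.a.1]{Gre} states that a curve embedded by a
complete series of degree at least $2g+1+p$ is projectively normal and
satisfies $N_{2,p}$.  It applies to $C$ with $p=b-3$.  Lifting sections one
hyperplane at a time, we see that the image $\tX$ of $Y$ under $W$ is normal
and arithmetically Cohen--Macaulay, and has the same Betti numbers as $C$.  Its
codimension is $\tilde c\coloneqq g+b-3$ and its $h$-vector is
$(1,\tilde c,g)$.

By~\cite[Theorem~1.1(ii)]{BSSV}, property $N_{2,p}$ with $p\leqslant c$ implies
that $\py(X)\leqslant n+1-p$.  When $e=0$, this is the required bound $m+1+g$.
\emph{Until the end of Section~\ref{s:adj}, we therefore assume that
  $e\geqslant1$, so that $b\geqslant6$.}  Define the \define{degree} of a
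rational function to be the product of its polar divisor with $H^{m-1}$.

\begin{lemma}
  \label{l:degree}
  If there is a non-constant $z\in\RR(X)$ of degree at most $g+1$, then
  $\py(X)\leqslant m+1+\Delta$.
\end{lemma}

\begin{proof}
  The algebraic closure of $\RR(z)$ in $\RR(X)$ is the function field of a
  curve of genus zero with real points.  Replacing $z$ with a general generator
  of this field, we may assume that its polar divisor $F$ is geometrically
  integral.  The image of $F$ in $\tX$ has dimension $m-1$ and degree at most
  $g+1$, so it imposes at most $m+g$ conditions on $W$.  Since $z$ multiplies
  the sections vanishing on $F$ into $W$, we obtain~\eqref{eq:goal}.
\end{proof}

When no such function is available, we count dimensions.  Write $\tX$ as a cone,
possibly with empty vertex, over a variety of dimension $m_0$ that is not a
cone.  Let $W_0\subseteq W$ consist of the linear forms vanishing on the
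vertex.  The $h$-vector gives
$\dim W_0^2=\binom{m_0+2}{2}+(m_0+1)\tilde c+g$, and Lemma~\ref{l:basic} gives
$\py(X)\leqslant m-m_0+\py(V\cap W_0)$.  Comparing $\dim W_0^2$ with
$\binom{m_0+j+3}{2}$ shows that, for every integer $j\geqslant0$,
\begin{equation}
  \label{eq:cone}
  (m_0+1)(\tilde c-j-1)+g<\tbinom{j+2}{2}
  \quad\Longrightarrow\quad\py(X)\leqslant m+1+j\,.
\end{equation}
Equality is allowed in the hypothesis if $V\cap W_0$ satisfies a quadratic
relation.

\subsection*{Sectional genus at most one}

We use the following observation twice.

\begin{remark}
  \label{r:syz}
  Let $J$ be an ideal of codimension at least two that satisfies $N_{2,2}$.  A
  linear map from $J_2$ to the forms of degree $0$, or of degree $1$, must
  vanish if it respects the linear syzygies.  Indeed, it extends to a module
  homomorphism of negative degree from $J$ to the polynomial ring, and every
  homomorphism from $J$ to this ring is multiplication by a polynomial.
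\end{remark}

\begin{lemma}
  \label{l:dP}
  If $g=1$, then $d\leqslant9$ and $m_0\leqslant11-d$.
\end{lemma}

\begin{proof}
  Since $Y$ is regular, we have $m_0\geqslant2$, and we may assume that $\tX$
  is not a cone.  Work over $\CC$, and let $T\subset\PP^d$ be a general surface
  section of $\tX$.  It is normal and rational with $\omega_T=\cO_T(-1)$.
  Thus, it is a del Pezzo surface with rational double points, and
  $d\leqslant9$.  Consider the conormal sequence
  \[
    0\longrightarrow N^*\longrightarrow\Omega_{\PP^d}|_T
    \longrightarrow\Omega_T\longrightarrow0\,.
  \]
  The sheaf $\Omega_T$ is torsion free and its sections extend to a resolution,
  so $H^0(\Omega_T)=0$.  The space $H^1(\Omega_{\PP^d}|_T)$ is spanned by the
  hyperplane class, which is nonzero in $H^1(\Omega_T)$.  Hence,
  $H^1(N^*)=0$.  Deforming $T$ to a smooth del Pezzo surface, we compute
  $\chi(N^*)=d+(10-d)$.  Serre duality now gives
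  $h^0\bigl(N(-1)\bigr)=h^2(N^*)\leqslant10$.

  Differentiating the equations of $\tX$ along $\xi\in W_\CC^*$ and restricting
  to $T$ defines a section of $N(-1)$.  Suppose that this section vanishes.
  For a basis $Q_i$ of the quadrics containing $\tX$, the linear forms
  $\partial_\xi Q_i$ then vanish on $\PP^d$.  Differentiating a linear syzygy
  $\sum r_iQ_i=0$ gives
  $\sum(\partial_\xi r_i)Q_i+\sum r_i\,\partial_\xi Q_i=0$.  The $Q_i$ remain
  independent on $\PP^d$, so the constants $\partial_\xi r_i$ vanish and
  $\sum r_i\,\partial_\xi Q_i=0$.  By Remark~\ref{r:syz}, we have
  $\partial_\xi Q_i=0$ for all $i$.  As $\tX$ is not a cone, this forces
  $\xi=0$.  We conclude that $m_0+d-1=\dim W\leqslant10$.
\end{proof}

\begin{proposition}
  \label{p:small}
  Theorem~\ref{t:1} holds when $g\leqslant1$.
\end{proposition}

\begin{proof}
  If $g=0$, then $\tX$ has minimal degree and codimension at least three.  By
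  \cite{EH}, it is a scroll or a cone over the Veronese surface.  The ruling of
  such a scroll is unique and hence real, so Lemma~\ref{l:degree} applies.  In
  the Veronese case, \eqref{eq:b} forces $e=1$.  Then $\Delta=1$, $c=2$, and
  $\py(X)\leqslant n+1=m+2+\Delta$.

  If $g=1$, then $d=b\leqslant9$, so $e\in\{1,2\}$ and $c=d-2-e\leqslant6$.
  Since $\Delta=1+e$, it suffices to show that $\py(X)\leqslant m+4$.  This is
  trivial for $d=6$.  For $d=7,8,9$, Lemma~\ref{l:dP} bounds
  $(m_0+1)(\tilde c-4)+1$ by $6$, $9$, and $10$ respectively.  When $d=9$, we
  have $\dim W_0^2=28$ and $\dim(V\cap W_0)\geqslant8$, so $V\cap W_0$
  satisfies a quadratic relation.  Hence, \eqref{eq:cone} applies with $j=3$ in
  all three cases.
\end{proof}

\subsection*{Pencils on real rational surfaces}

Let $\Sph\subset\PP^3$ denote the sphere $x_1^2+x_2^2+x_3^2=x_0^2$.  Its real
Picard group is generated by $\cO_\Sph(1)$.

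\begin{lemma}
  \label{l:surface}
  Let $Z$ be a smooth projective real surface that is rational over $\CC$ and
  has a real point.  Let $L$ be a nef and big divisor on $Z$ of arithmetic
  genus $g\geqslant2$ such that $-K_Z\cdot L\geqslant6$.  Either there is a
  real divisor $A$ with $h^0(A)\geqslant2$ and $A\cdot L\leqslant g+1$, or $L$
  is the pullback of $\cO_\Sph(3)$ under a birational morphism $Z\to\Sph$.
\end{lemma}

\begin{proof}
  Run the real minimal model program with scaling of $L$.  At each step, take
  the largest $t$ such that $L+tK$ is nef, and contract a $K$-negative extremal
  ray on which this divisor vanishes.  A birational step contracts a real
  $(-1)$-curve or a disjoint conjugate pair of them, each of $L$-degree $t$.
  The values of $t$ do not decrease; let $s$ be the last one.  By
  Comessatti's classification~\cite{Kol}, the final pair $(Z_0,L_0)$ has one of
  two forms.  Either $Z_0$ is a conic bundle over $\PP^1$ whose fibres have
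  $L_0$-degree $2s$, or $L_0\equiv-sK_{Z_0}$ and $Z_0$ is $\PP^2$, the sphere,
  or a del Pezzo surface of degree at most two.

  List the complex centres of $Z\to Z_0$ in the order in which they are blown
  up.  Their multiplicities satisfy
  $s\geqslant\mu_1\geqslant\mu_2\geqslant\dotsb\geqslant0$, where we pad the
  list with zeros.  With $b'\coloneqq-K_Z\cdot L$, we have
  \begin{equation}
    \label{eq:genus}
    2g-2=(s-1)b'+L_0\cdot(L_0+sK_{Z_0})+\textstyle\sum_i\mu_i(s-\mu_i)\,.
  \end{equation}
  The last two terms are nonnegative, so $g\geqslant3s-2$ when $s\geqslant1$.
  In particular, we always have $2s\leqslant g+1$.  This settles the conic
  bundles, where $A$ is a fibre, and the del Pezzo surfaces of degree at most
  two, where $A=-K_{Z_0}$.  In the two remaining cases, \eqref{eq:genus} and
  $g\geqslant2$ imply that $s>1$.

  On $\PP^2$, lines have degree $3s$, which suffices unless $g=3s-2$.  This
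  equality forces $b'=6$ and $\mu_i\in\{0,s\}$ for all $i$.  As
  $b'=9s-\sum\mu_i$, we get $\mu_1=\dotsb=\mu_4=s$.  If one of the first four
  centres is real, take the lines through its image in $\PP^2$.  Otherwise,
  these centres form two conjugate pairs, and we take the conics through them.
  Both pencils have degree $2s$.

  On $\Sph$, we have $L_0=\cO_\Sph(2s)$ with $s\geqslant3/2$, and plane
  sections have degree $4s$.  Set $\mu\coloneqq\mu_2$.  Some real pencil of
  plane sections has degree at most $4s-2\mu$.  Indeed, take the planes through
  the first two centres if these form a real set, and otherwise the planes
  through the second and third.  If that conjugate pair is infinitely near the
  first centre, then $\mu_1\geqslant2\mu$ and the first centre alone suffices.
  Since $\sum_{i\geqslant2}\mu_i=8s-b'-\mu_1\geqslant7s-b'$,
  equation~\eqref{eq:genus} gives $2g-2\geqslant(\mu-1)b'+7s(s-\mu)$.  For
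  $\mu\geqslant1$, it follows that
  \[
    2(g+1)-2(4s-2\mu)\geqslant2(\mu-1)+(7s-8)(s-\mu)\geqslant0\,.
  \]
  For $\mu=0$, we have $g=(2s-1)^2-\binom{\mu_1}{2}$, which is at least $4s-1$
  when $s\geqslant2$.  If $s=3/2$ and $\mu_1=1$, then the planes through the
  first centre have degree $5=g+1$.  The only case left is the stated
  exception.
\end{proof}

For the exception, we use Hilbert's idea~\cite{Hil} of differentiating the
sum-of-squares map.

\begin{lemma}
  \label{l:sphere}
  Every subspace $V_0$ of codimension at most one in
  $W_0=H^0\bigl(\Sph,\cO_\Sph(3)\bigr)$ satisfies $\py(V_0)\leqslant8$.
\end{lemma}

\begin{proof}
  The spaces $H^0\bigl(\cO_\Sph(k)\bigr)$ have dimension $(k+1)^2$.  If
  $V_0=W_0$ or $V_0$ has a real base point, then $V_0$ contains all the
  multiples of two independent linear forms $x$ and $y$.  In this case,
  $\rho_{x/y}(V_0)\leqslant7$ and Lemma~\ref{l:basic} applies.  We may thus
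  assume that $V_0$ is a hyperplane without real base points.

  Suppose that $v_1^2+\dotsb+v_9^2$ is not a sum of eight squares from $V_0$,
  where $v_i\in V_0$.  The sums of eight squares form a closed set, so we may
  assume that $v_1,\dotsc,v_8$ have no common real zero.  Choose the largest
  $t\in[0,1)$ for which $f\coloneqq v_1^2+\dotsb+v_8^2+tv_9^2$ has the form
  $u_1^2+\dotsb+u_8^2$ with $u_i\in V_0$.  Then $f$ has no real zero and is not
  a sum of seven squares.  The sum-of-squares map is not open at $(u_i)$, so
  $\sum u_iV_0\neq V_0^2$.  Choose a linear functional $\ell$ on $W_0^2$ that
  vanishes on $\sum u_iV_0$ but not on $V_0^2$.  Let $U\subseteq W_0$ and
  $U'\subseteq V_0$ be the radicals of the form $\ell(uv)$ on these two spaces.
  As $U'$ contains each $u_i$, we have $\py(U')\geqslant8$.  Either $U'$ is a
  hyperplane in $U$, or $U$ has codimension at most one in $U'$.  In
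  particular, $r\coloneqq16-\dim U\leqslant9$.

  If $U$ has a fixed curve, then
  $\dim U^2\leqslant h^0\bigl(\cO_\Sph(4)\bigr)=25$, and Lemma~\ref{l:basic}
  gives the contradiction $\py(U')\leqslant7$.  Hence, the linear space
  $\Lambda\cong\PP^{r-1}$ cut out by $U$ meets $\Sph\subset\PP^{15}$ in a
  finite scheme $\Gamma$.  This embedding has degree $18$ and sectional genus
  $4$, so it satisfies $N_{2,9}$ by Green's Theorem.  Since
  $\dim\Lambda\leqslant8$, Theorems~1.1 and~1.2 in~\cite{EGHP} show that
  $\Gamma$ has length at most $r$ and that every quadric in $\Lambda$ through
  $\Gamma$ extends to a quadric through $\Sph$.  Therefore, $\ell$ annihilates
  these quadrics.  Because $\ell$ induces a non-degenerate form on $W_0/U$, no
  nonzero linear form on $\Lambda$ vanishes on $\Gamma$.  Thus, $\Gamma$ has
  length $r$ and $U=H^0\bigl(\cI_\Gamma(3)\bigr)$.

  If $r=1$, then $\ell$ is a multiple of the evaluation at a real point, which
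  contradicts $\ell(f)=0$.  So $\Gamma$ contains a real subscheme of length
  two.  The sphere contains no real line, so this subscheme is cut out on
  $\Sph$ by two linear forms $x$ and $y$.  The annihilator of $(x,y)$ in
  $\cO_\Gamma$ has length at least two.  This is clear if it contains a socle
  of length at least two, and follows from Gorenstein duality otherwise.  The
  quadratic forms $q$ with $xq,yq\in U$ therefore form a space of dimension at
  least $9-(r-2)=\dim U-5$.  Hence $\rho_{x/y}(U)\leqslant5$, and
  Lemma~\ref{l:basic} again gives the contradiction $\py(U')\leqslant7$.
\end{proof}

\subsection*{Scrolls over surfaces}

We call $X$ a \define{scroll over a surface} if it has a real dominant rational
map to a surface whose general fibres are linear spaces.  Every surface
qualifies.

\begin{proposition}
  \label{p:scroll}
  If $g\geqslant2$ and $X$ is a scroll over a surface, then
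  $\py(X)\leqslant m+1+\Delta$.
\end{proposition}

\begin{proof}
  After resolving the map from the base to the Grassmannian, we may take
  $Y=\PP(\cE)$, where $\cE$ is a globally generated bundle of rank $m-1$ on a
  smooth projective real surface $Z$.  This surface has real points and is
  rational over $\CC$.  Set $L\coloneqq\det\cE$ and
  $k\coloneqq c_2(\cE)\geqslant0$.  The curve $C$ maps isomorphically onto a
  member of $|L|$, and $L^2=d+k$, so $-K_Z\cdot L=b+k$.  A pencil in $|A|$
  gives a function on $X$ of degree at most $A\cdot L$.  By
  Lemmas~\ref{l:degree} and~\ref{l:surface}, we may assume that $L$ is the
  pullback of $\cO_\Sph(3)$.  We then have $g=4$, $\Delta=4+e$,
  $k=12-b\leqslant6$, and $\tilde c=13-k$.

  General sections of $\cE$ give an exact sequence
  \[
    0\longrightarrow\cO_Z^{m-2}\longrightarrow\cE
    \longrightarrow\cI_\Xi(L)\longrightarrow0\,,
  \]
  where $\Xi$ consists of $k$ points off the exceptional curves of $Z\to\Sph$.
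  These points impose at least $\min\{k,2\}$ conditions on
  $H^0(K_Z+L)=H^0\bigl(\cO_\Sph(1)\bigr)$.  Hence, the space
  $\operatorname{Ext}^1\bigl(\cI_\Xi(L),\cO_Z\bigr)
  =H^1\bigl(\cI_\Xi(K_Z+L)\bigr)^*$ has dimension at most $\max\{k-2,0\}$.
  Each linear relation among the $m-2$ extension classes splits off a trivial
  summand of $\cE$, so $m_0\leqslant\max\{k,2\}$.

  If $k\geqslant3$, then
  $(m_0+1)(\tilde c-6)+g\leqslant(k+1)(7-k)+4\leqslant20$, and~\eqref{eq:cone}
  with $j=5$ gives $\py(X)\leqslant m+6$.  If $k\leqslant2$, then
  $\cE=\cO_Z^{m-2}\oplus L$ and $W_0=H^0\bigl(\cO_\Sph(3)\bigr)$.  We need
  $\py(V\cap W_0)\leqslant7+e$.  For $e\geqslant2$, this follows from
  $\dim W_0^2=49<\binom{11}{2}$.  For $e=1$, it is Lemma~\ref{l:sphere}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Adjunction in higher dimensions}
\label{s:adj}

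\noindent
It remains to treat the regular varieties with $m\geqslant3$, $g\geqslant2$,
and $e\geqslant1$.  We run the minimal model program over $\CC$, but we use
only canonically defined linear series, and these are real.

\subsection*{A model at the threshold}

Let $\tau$ be the least number such that $K_Y+\tau H$ is pseudo-effective.
Since $\bigl(K_Y+(m-2)H\bigr)\cdot H^{m-1}=-b$, we can write $\tau=m-2+1/s$
with $0<s\leqslant d/b$.  Thus, $2g-2=d-b\geqslant(s-1)b$.  As in
Lemma~\ref{l:surface}, this implies that $2s\leqslant g+1$.

General members of $|H|$, taken with small coefficients, represent any positive
multiple of $H$ by a big boundary with Kawamata log terminal singularities.
By~\cite{BCHM}, the number $\tau$ is rational and $K_Y+\tau H$ has a
$\QQ$-factorial good minimal model $Y_\CC\dashrightarrow M$.  Let
$f\colon Y'\to M$ be a smooth common resolution and let $H_M$ be the transform
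of $H$.  Then $K_M+\tau H_M$ is semiample but not big, and
\[
  K_{Y'}+\tau H=f^*(K_M+\tau H_M)+E\,,
\]
where $E$ is effective and its support is the entire exceptional locus of $f$.
In particular, $M$ is terminal, so it is smooth in codimension two.  From now
on, we take the general surface section $S$ inside $Y'$.

\begin{lemma}
  \label{l:base}
  The transform of $|H|$ on $M$ has a finite base locus and consists of Cartier
  divisors.  The intersection $S_0$ of $m-2$ general members is a smooth
  surface in the smooth locus of $M$.  The map $S\to S_0$ is a sequence of
  blow-ups at points where $H$ has multiplicities $\mu_i<s$.
\end{lemma}

\begin{proof}
  Let $B$ be the base locus and set $k\coloneqq\max\{\dim B,0\}\leqslant m-2$.
  Cut $M$ with $k$ general very ample divisors and $m-2-k$ general members of
  the series to obtain $T_0$.  Let $T\subset Y'$ be the corresponding smooth
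  irreducible surface.  The divisors are $\QQ$-Cartier, so every component of
  $T_0$ has dimension at least two.  The set $T_0\cap B$ is finite and all the
  series are free off $B$.  Hence, $T\to T_0$ is birational and surjective, and
  $T_0\cap f(E)$ is finite.  The contracted curves are therefore exactly the
  components of $E|_T$.  By adjunction, $K_T+(k+1/s)H\equiv E|_T$ over $T_0$.

  If there is a contracted curve, then negative definiteness provides one that
  meets $E|_T$ negatively.  As $H$ is nef, it is a $(-1)$-curve of $H$-degree
  less than $(k+1/s)^{-1}$.  The same relation holds after contracting it.  By
  induction, the normalization of $T_0$ is smooth, and $T$ is obtained from it
  by blowing up points of multiplicity less than $(k+1/s)^{-1}$.

  Suppose that $k\geqslant1$.  All these multiplicities vanish, so a general
  member of $|H|$ misses the fibre of $T$ over a given point $x\in T_0\cap B$.
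  However, its transform on $M$ cuts $T_0$ in a curve through $x$, and the
  strict transform of that curve meets the fibre.  This contradiction shows
  that $k=0$, so $T=S$ and $T_0=S_0$.

  Off $B$, the remaining claims follow from Bertini's Theorem.  Near $x\in B$,
  take the index-one cover of $H_M$.  It is Cohen--Macaulay, it is \'etale away
  from $x$, and it has one point over $x$.  The preimage of $S_0$ is a complete
  intersection with an isolated singularity, so it is normal.  Its quotient
  $S_0$ is then normal, and hence smooth.  A punctured smooth surface germ is
  simply connected and a punctured normal germ is connected, so the cover is
  trivial.  Thus, $H_M$ is Cartier and $S_0$ is a smooth complete intersection,
  which implies that $M$ is smooth at $x$.
\end{proof}

\subsection*{The three outcomes}

The divisor $K_M+\tau H_M$ defines a fibration $M\to Z$ with
$j\coloneqq\dim Z<m$.  The function field of $Z$ is generated by ratios of
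sections of multiples of $K_Y+\tau H$, so $X\dashrightarrow Z$ is defined over
$\RR$.

\begin{proposition}
  \label{p:high}
  If $m\geqslant3$ and $g\geqslant2$, then $\py(X)\leqslant m+1+\Delta$.
\end{proposition}

\begin{proof}
  Assume first that $j\geqslant1$.  A general fibre misses the base locus.  If
  it has degree $\delta$, then its general curve section is smooth and has
  canonical degree $-(j-1+1/s)\delta$.  This negative number must equal $-2$.
  Hence, either $j=1$ and $\delta=2s\leqslant g+1$, or $j=2$ and $\delta=1$.
  Lemma~\ref{l:degree} applies in the first case and
  Proposition~\ref{p:scroll} in the second.

  Now assume that $j=0$, so $-K_M\equiv\tau H_M$.  The divisor $H_M$ is nef and
  big by Lemma~\ref{l:base}.  Thus, $S_0$ is a weak del Pezzo surface with
  $H_M|_{S_0}\equiv-sK_{S_0}$.  Writing $\delta\coloneqq K_{S_0}^2$, we have
  \begin{equation}
    \label{eq:fano}
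    b=s\delta-\textstyle\sum_i\mu_i\,,\qquad
    2g-2=(s-1)b+\textstyle\sum_i\mu_i(s-\mu_i)\,.
  \end{equation}
  In particular, $s>1$.  Write $s=a/\iota$ in lowest terms.  Some integral
  combination $P$ of $K_M$ and $H_M$ satisfies $aP\equiv H_M$, and then
  $\iota P|_{S_0}=-K_{S_0}$.  If $\iota>1$, then $P$ maps $S_0$ birationally
  onto $\PP^2$ or onto a quadric surface.

  Let $y_1,\dotsc,y_{m-2}$ be the equations of $S_0$, and let $D$ be a Weil
  divisor numerically equivalent to a nonnegative multiple of $H_M$.  Since
  $\tau>m-2$, Kawamata--Viehweg vanishing kills the higher cohomology of
  $D-lH_M$ for all $l\leqslant m-2$.  The Koszul complex of the $y_l$ therefore
  gives an exact sequence
  \begin{equation}
    \label{eq:koszul}
    H^0(D-2H_M)^{\binom{m-2}{2}}\to H^0(D-H_M)^{m-2}\to H^0(D)
    \to H^0(S_0,D)\to0\,.
  \end{equation}
  Taking $D=H_M-aP$ shows that $H_M\sim aP$.  We also obtain
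  $H^0(M,kP)\cong H^0(S_0,kP)$ for $0\leqslant k<a$.

  All these spaces have natural real structures.  Indeed, the divisors
  contracted by $Y_\CC\dashrightarrow M$ form the support of the unique
  effective $\QQ$-divisor equivalent to $K_Y+\tau H$.  Their complement is a
  real open subset of $Y$ that agrees with $M$ in codimension one.  Hence,
  $|P|$ defines a real rational map $\psi$ on $X$.  We distinguish three cases.

  \emph{Case 1: $\iota>1$, or $\delta\geqslant5$, or $\delta=4$ and
    $s\geqslant3$.}  The map $\psi$ is birational on $S_0$, and the ideal $J$
  of $\psi(S_0)$ is generated by quadrics.  We claim that these quadrics vanish
  on $\psi(M)$.  For $a\geqslant3$, this follows from
  $H^0(M,2P)\cong H^0(S_0,2P)$.  If $a=2$, then $\iota=1$ and
  $\delta\geqslant5$, so $J$ satisfies $N_{2,2}$.  By~\eqref{eq:koszul}, each
  $Q\in J_2$ evaluates on $M$ to $\sum_l\alpha_l(Q)y_l$ for some constants
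  $\alpha_l(Q)$.  The same sequence with $D=3P$ shows that each $\alpha_l$
  respects the linear syzygies, so $\alpha_l=0$ by Remark~\ref{r:syz}.  This
  proves the claim.  Thus, $\psi$ maps $X$ onto a surface and is birational on
  a general surface section.  Its general fibres have degree one, and
  Proposition~\ref{p:scroll} applies.

  \emph{Case 2: $\iota=1$, $\delta\leqslant3$, and $s\geqslant3$.}  Since
  $h^0(P)=\delta+1\geqslant2$, there is a non-constant real function of degree
  at most $s\delta$.  As $\mu_i\leqslant s-1$, the equations~\eqref{eq:fano}
  give
  \[
    2g+2\geqslant(s-2)b+s\delta+4\geqslant6s-8+s\delta\geqslant2s\delta\,,
  \]
  so Lemma~\ref{l:degree} applies.

  \emph{Case 3: $\iota=1$, $\delta\leqslant4$, and $s=2$.}  Here
  \eqref{eq:fano} gives $\delta\in\{3,4\}$ and $g=\delta+1$, so it suffices to
  show that $\py(X)\leqslant m+\delta+3$.  The space $H^0(M,H_M)$ has dimension
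  $m+3\delta-1$, and it contains both $V$ and $U\coloneqq H^0(M,P)^2$.  Hence,
  \[
    \py(X)\leqslant m+3\delta-1-\dim U+\py(V\cap U)\,.
  \]
  If $\delta=3$, then $\dim U=10$ and $\dim U^2\leqslant35$, so
  Lemma~\ref{l:basic} gives $\py(V\cap U)\leqslant7$ and $\py(X)\leqslant m+5$.
  If $\delta=4$, then $\psi(S_0)\subset\PP^4$ is a complete intersection of two
  quadrics, so $\psi(M)$ lies on two, one, or no independent quadrics.
  Accordingly, $\dim U$ is $13$, $14$, or $15$, and $\dim U^2$ is at most $41$,
  $55$, or $70$.  It follows that $\py(V\cap U)$ is at most $8$, $10$, or $11$.
  In each case, $\py(X)\leqslant m+7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
  The bound is trivial when $\Delta\geqslant c$, and Proposition~\ref{p:irr}
  covers curves and irregular varieties.  Regular varieties with $e=0$ were
  treated at the start of Section~\ref{s:reg}.  For $e\geqslant1$, apply
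  Proposition~\ref{p:small} if $g\leqslant1$, Proposition~\ref{p:scroll} if
  $g\geqslant2$ and $m=2$, and Proposition~\ref{p:high} otherwise.
\end{proof}

The exceptions arise only in Proposition~\ref{p:small}, and both kinds occur.

\begin{example}[Two projected Severi varieties]
  \label{e:severi}
  The Veronese surface in $\PP^5$ and the Segre variety
  $\PP^2\times\PP^2\subset\PP^8$ consist of the symmetric and the arbitrary
  $3\times3$ matrices of rank one, respectively.  Their quadrics are spanned by
  the entries of the adjugate.  The derivative of the adjugate at the identity
  $I$ is the invertible map $A\mapsto\operatorname{tr}(A)I-A$, so no nonzero
  quadric in either ideal is singular at $I$.  Hence, the isomorphic
  projections away from $I$ lie on no quadric.  They have
  $(m,\Delta,\py)=(2,1,5)$ and $(4,2,8)$ respectively.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
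\section{Lower bounds from projected scrolls}
\label{s:low}

\noindent
A signed sum of point evaluations on a scroll is indefinite, but it becomes
semidefinite after a suitable projection.  In this section, we arrange for its
radical to be large and to satisfy no quadratic relation.

\subsection*{Isotropic subspaces without quadrics}

Fix $m\geqslant1$ and variables $t,y_1,\dotsc,y_m$, and set
$U_0\coloneqq\Span(y_1,\dotsc,y_m,ty_1)$.  A \define{configuration} of size $r$
in $\CC^e$ consists of distinct numbers $t_i$, linear forms $w_i$ in
$y_1,\dotsc,y_m$, nonzero weights $\omega_i$, and vectors $a_i$ spanning
$\CC^e$, for $1\leqslant i\leqslant r$, such that
\begin{equation}
  \label{eq:iso}
  \textstyle\sum_i\omega_i\,a_i^{}a_i^{\mathsf T}=0\,.
\end{equation}
Set $f_i\coloneqq w_i/(t-t_i)$.  We call the configuration \define{free} if the
linear equations
\begin{equation}
  \label{eq:free}
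  Q(a_i,a_i)=0\,,\qquad
  \lambda(a_i)\big|_{t=t_i}+2\sum_{j\neq i}\frac{Q(a_i,a_j)\,w_j}{t_i-t_j}=0
  \qquad(1\leqslant i\leqslant r)\,,
\end{equation}
in a symmetric bilinear form $Q$ on $\CC^e$ and a linear map
$\lambda\colon\CC^e\to U_0\otimes\CC$, have only the zero solution.  This is a
Zariski-open condition.

\begin{lemma}
  \label{l:free}
  If $r\geqslant e+\sum_{j=1}^e\lceil j/(m+1)\rceil$, then there is a free
  configuration of size $r$ in $\CC^e$.
\end{lemma}

\begin{proof}
  We can always append indices with $a_i=0$, so we may assume that equality
  holds.  We use induction on $e$, starting from the empty configuration.  Set
  $k\coloneqq\lceil e/(m+1)\rceil$, let $h$ be the last coordinate on $\CC^e$,
  and place a free configuration in the hyperplane $h=0$.  We may take its
  forms $w_i$ to be general.  Append $k+1$ new indices $j$ with $h(a_j)=1$,
  with $w_j=0$, and, for the moment, with $\omega_j=0$.

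  The old equations force $Q$ and $\lambda$ to vanish on the hyperplane.  Thus,
  $Q(a,a)=h(a)u(a)$ for some linear form $u$, and $\lambda(a)=h(a)\lambda_0$ for
  some $\lambda_0\in U_0\otimes\CC$.  The new equations say that $u(a_j)=0$ and
  that
  \[
    F\coloneqq\lambda_0+\textstyle\sum_{i\ \mathrm{old}}u(a_i)f_i
  \]
  vanishes at $t=t_j$, for each new $j$.

  We claim that the conditions on $F$ confine $(u|_{h=0},\lambda_0)$ to a space
  of dimension at most $k$.  By semicontinuity, it suffices to check this for
  one choice of the old $w_i$.  Select $e-1\leqslant(m+1)k-1$ old indices whose
  vectors form a basis of the hyperplane.  Put $w_i=y_1$ for at most $k-1$ of
  them and, for each $l\geqslant2$, put $w_i=y_l$ for at most $k$ of them, in
  such a way that at most $k$ remain.  Set all the other $w_i$ to zero.  The
  coefficient of each $y_l$ in $F$ then has a numerator of degree at most $k$
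  and $k+1$ zeros, so $F=0$.  Hence $\lambda_0=0$, and $u(a_i)=0$ whenever
  $w_i\neq0$, which proves the claim.

  It follows that $u$ lies in a space of dimension at most $k+1$ that does not
  depend on the new $a_j$.  For general new $a_j$, the equations $u(a_j)=0$
  force $u=0$.  Then $\lambda_0=0$ as well, because $k+1\geqslant2$.

  It remains to make the new weights nonzero.  The derivatives of the left side
  of~\eqref{eq:iso} with respect to the old $a_i\in\CC^e$ span the symmetric
  matrices whose last diagonal entry vanishes.  The derivative with respect to
  a new weight has last diagonal entry $1$.  Thus, the solution set
  of~\eqref{eq:iso} is smooth at our point, and the new weights can move with
  any velocities that sum to zero.  Choosing all these velocities nonzero, we
  reach a nearby free configuration.
\end{proof}

\subsection*{Varieties with large Pythagoras number}

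We now pass to real configurations of the right signature.

\begin{proposition}
  \label{p:lower}
  Let $m$, $c$, $\Delta$, and $e$ be positive integers such that
  \[
    e\leqslant\min\{c,\Delta\}\qquad\text{and}\qquad
    e+\textstyle\sum_{j=1}^e\lceil j/(m+1)\rceil\leqslant c+\Delta\,.
  \]
  There is a non-degenerate irreducible totally-real variety $X$ of dimension
  $m$, codimension $c$, and excess $\Delta$ with
  $m+1+e\leqslant\py(X)\leqslant m+1+\Delta$.
\end{proposition}

\begin{proof}
  Take a free configuration of size $r\coloneqq c+\Delta\geqslant2e$ in
  $\CC^e$.  Replacing $(a_i,w_i,\omega_i)$ with
  $(\xi a_i,w_i/\xi,\omega_i/\xi^2)$ preserves freeness, so we may assume that
  $e$ weights equal $-1$ and the others equal $1$.  The $e$ coordinates of the
  $a_i$ form an isotropic frame in $\CC^r$ for the diagonal form $\omega$.  By
  Witt's Theorem, such frames form a single orbit of $\mathrm{O}(r,\CC)$.  This
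  orbit contains a real frame, and $\mathrm{O}(r-e,e)$ is Zariski dense in
  $\mathrm{O}(r,\CC)$.  Hence, we may assume that the configuration is real and
  that all the $a_i$ and $w_i$ are nonzero.

  The space $W\coloneqq U_0\oplus\Span(f_1,\dotsc,f_r)$ consists of the
  sections of a bundle $\cE\supset\cO(1)\oplus\cO^{m-1}$ on $\PP^1$ of rank $m$
  and degree $r+1$.  Let $U\subset W$ be spanned by $U_0$ and the $e$
  coordinates of the vector $\mathbf{u}\coloneqq\sum_if_ia_i$.  A quadratic
  relation on $U$ has the form
  $Q(\mathbf{u},\mathbf{u})+\lambda(\mathbf{u})+q=0$ with $q\in\Sym^2U_0$.  Its
  polar parts at the points $t_i$ give the equations~\eqref{eq:free}, so $Q=0$
  and $\lambda=0$.  Then $q=0$, because the generators of $U_0$ are
  algebraically independent.  Thus, $\Sym^2U\to U^2$ is injective.

  Let $\ell$ be the functional on $W^2$ that sums the coefficients of the
  double poles $w_i^2/(t-t_i)^2$ with the weights $\omega_i$.  The form
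  $\ell(uv)$ has radical $U_0$ and has signature $(r-e,e)$ on $W/U_0$, where
  $U/U_0$ is a maximal isotropic subspace.  It is therefore positive
  semidefinite on $U^\perp$, with radical $U$.  As
  $e\leqslant c\leqslant r-e$, we can choose $U\subseteq V\subseteq U^\perp$
  with $\dim V=m+1+c$.  Since every $a_i$ is nonzero, $V$ generates $\cE$.
  Since $V\supseteq U_0$, it maps $\PP(\cE)$ birationally onto its image $X$.
  Hence, $X$ has dimension $m$, codimension $c$, and degree $r+1$.

  Let $f$ be the sum of the squares of a basis of $U$.  We have $\ell(f)=0$, so
  every representation of $f$ by squares from $V$ has all its summands in $U$.
  The Gram matrix of $f$ on $U$ is unique, so there are at least
  $\dim U=m+1+e$ summands.  The upper bound follows from
  Lemma~\ref{l:basic}, because $\rho_t(W)=m$ and $\dim W/V=\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
  Take $e=\Delta$ in Proposition~\ref{p:lower}.
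\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:3}]
  Apply Proposition~\ref{p:lower} with $m=1$, $e=\Delta$, and a large
  $c\geqslant2$.  The summands in a convergent sequence of sums of squares are
  bounded, so $\py(V)$ is lower semicontinuous on the real Grassmannian of
  subspaces of $W$.  After perturbing $V$, we may therefore assume that $X$ is
  smooth, and we still have $\py(X)=2+\Delta$.  As $X$ is rational of degree
  $n+\Delta$, we have $\dim R_2\leqslant2(n+\Delta)+1$.  Hence, $X$ lies on at
  least $\binom{c+1}{2}-2\Delta$ independent quadrics.  By
  \cite[Corollary~3.7]{BSSV}, it lies on at most
  $\binom{c+1}{2}-\binom{k+1}{2}$ of them, where $k\coloneqq c-\qp(X)$.  Thus,
  $k(k+1)\leqslant4\Delta$ and $n+1-\qp(X)=2+k<2+2\sqrt{\Delta}$.
\end{proof}

\begin{remark}
  \label{r:range}
  When $\Delta\geqslant c$ and $m\geqslant c-1$, Proposition~\ref{p:lower} with
  $e=c$ attains the trivial bound $n+1$.  It is also nearly optimal for
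  arbitrary $m$, $c$, and $\Delta$.  Restricting to successive hyperplane
  sections shows that every variety with these invariants satisfies
  $\dim R_2\leqslant\binom{m+2}{2}+(m+1)(c+\Delta)$.  By Lemma~\ref{l:basic},
  the number $e'\coloneqq\py(X)-m-1$ then satisfies
  \[
    e'+\textstyle\sum_{j=1}^{e'}j/(m+1)\leqslant c+\Delta\,.
  \]
  Outside the exceptional cases of Theorem~\ref{t:1}, we also have
  $e'\leqslant\min\{c,\Delta\}$.  These are the hypotheses of
  Proposition~\ref{p:lower} without the rounding.  Because
  $\lceil j/(m+1)\rceil\leqslant(j+m)/(m+1)$, if an integer $e'>m$ satisfies
  them, then the proposition applies with $e=e'-m$.  Hence, these upper bounds
  exceed the largest possible Pythagoras number by at most $m$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
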